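\documentclass{amsart}
\title[The no-go theorem for the Yangian $R$--matrix]{A short proof of the no-go theorem for the Yangian $R$--matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 81R10. Secondary: 17B37.}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Qp}{\mathsf{Q}_+}
\newcommand{\Yhg}{Y_\hbar(\g)}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Top}{\operatorname{T}}

\begin{document}

\begin{abstract}
Appel, Gautam and Wendlandt proved that the lower triangular factor of the
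universal $R$--matrix of the Yangian is not an ordered product over the
positive roots. We deduce their theorem from the failure of one Serre relation
for the tensors $x_i^-\otimes x_i^+$ in $U(\g)\otimes U(\g)$, with no
computation involving the higher generators of the Yangian.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Yhg$ be the Yangian of a complex semisimple Lie algebra $\g$. Its
universal $R$--matrix, introduced by Drinfeld \cite{Dr85}, has a Gaussian
decomposition
\[
\RR(s)=\RR^+(s)\RR^0(s)\RR^-(s),
\]
whose factors were constructed by Gautam, Toledano Laredo and Wendlandt
\cite{GTLW}. A conjecture of Khoroshkin and Tolstoy \cite{KT} predicted that
$\RR^-(s)$ is an ordered product with one factor for each positive root.
Appel, Gautam and Wendlandt \cite[Thm.~3.4]{AGW} showed that this fails in
higher rank. Zhang \cite{Zh} has since described $\RR^-(s)$ on representations
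by a conjugation formula, but to our knowledge the argument in \cite{AGW}
remains the only proof of the no-go theorem.

This paper gives a simpler one (Theorem~\ref{ssec:main}). Let
$\Omega_i=\hbar\,x_i^-\otimes x_i^+\in\g\otimes\g$ be the tensor attached to a
simple root $\alpha_i$. We show that a factorization would force the Serre
relation
\[
[\Omega_j,[\Omega_j,\Omega_i]]=0
\]
for a suitable pair of adjacent simple roots. A two-line calculation in
$U(\g)\otimes U(\g)$ shows that this relation is false.

We borrow our starting point from \cite[\S3.6]{AGW}, namely to apply the
Leibniz rule to the equation defining $\RR^-(s)$ in the weights
$\alpha_i+n\alpha_j$. That equation depends on an element $h$ of the Cartan
subalgebra. In \cite{AGW} it is used with $\alpha_i(h)=0$. The resulting
constraint holds to leading order in $s^{-1}$, so one has to compute the next
order and then carry out a rank two calculation with the loop generators
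$x^\pm_{i,1},x^\pm_{j,1}$, using the deformed commutation relations and the
Serre relations of $\Yhg$. Our observation is that for
$(\alpha_i+\alpha_j)(h)=0$ the constraint already fails to leading order,
where only $U(\g)$ is visible. Both computations in the Yangian then disappear.

\medskip
\noindent{\bf Outline of the paper.}
Section~\ref{sec:background} recalls the equation which defines $\RR^-(s)$.
Section~\ref{sec:nogo} contains the theorem and its complete proof.
In Section~\ref{sec:conclusions} we show, as a complement, that the same method
removes the hypothesis made in \cite{AGW} on the order of the roots, and we
comment on the Khoroshkin--Tolstoy conjecture.

\section{Background on Yangians and $\RR^-(s)$}\label{sec:background}

\subsection{}
Fix a finite-dimensional complex semisimple Lie algebra $\g$, a Cartan
subalgebra $\h$ and simple roots $\{\alpha_i\}_{i\in\mathbf I}$. Write $\Phi_+$
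for the set of positive roots, $\Qp=\Z_{\geq0}\Phi_+$, and $(\cdot,\cdot)$ for
the invariant form giving short roots square length $2$. Let
$\hbar\in\C^\times$. For $\alpha\in\Phi_+$, pick
$x^\pm_\alpha\in\g_{\pm\alpha}$ with $(x^-_\alpha,x^+_\alpha)=1$, and put
\[
\Omega_\alpha=\hbar\,x_\alpha^-\otimes x_\alpha^+ .
\]
For $\alpha=\alpha_i$ we abbreviate these to $x_i^\pm$ and $\Omega_i$.

\subsection{The Yangian}\label{ssec:yangian}
We will not need the presentation of $\Yhg$ by the generators
$\xi_{i,r},x^\pm_{i,r}$, for which see \cite{Dr88} or \cite[\S2.2]{GTLW}. We
only use that $\Yhg$ is an associative algebra which contains $U(\g)$, by the
Poincar\'e--Birkhoff--Witt theorem \cite{Le}, and is the direct sum of its
weight spaces $\Yhg_\gamma$ under $\ad(\h)$. For $\gamma\in\Qp$, set
\[
\A_\gamma=\bigl(\Yhg_{-\gamma}\otimes\Yhg_\gamma\bigr)[\![s^{-1}]\!].
\]

\subsection{The derivations $D_h$}\label{ssec:D}
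Let $\Top:\h\to\Yhg$ be the linear map given on the basis $\{\xi_{i,0}\}$ of
$\h$ by $\Top(\xi_{i,0})=\xi_{i,1}-\frac{\hbar}{2}\xi_{i,0}^2$. This formula
plays no role below. Each $h\in\h$ defines a derivation
\[
D_h=-\ad\bigl(s\,h\otimes1+\Top(h)\otimes1+1\otimes\Top(h)\bigr)
\]
of $\Yhg^{\otimes2}(\!(s^{-1})\!)$. On $\A_\gamma$ it acts as $\gamma(h)s$ plus
an operator independent of $s$. So if $\gamma(h)\neq0$, it multiplies the
leading term of any nonzero $u\in\A_\gamma$ by $\gamma(h)s$, and for
$v\in\Yhg^{\otimes2}$ we have
\begin{equation}\label{eq:lead}
D_hu=v\,s^{-r}+O(s^{-r-1})
\quad\Longrightarrow\quad
u=\gamma(h)^{-1}v\,s^{-r-1}+O(s^{-r-2}).
\end{equation}

\subsection{Intertwining equation}\label{ssec:IE}
By definition \cite[Thm.~4.1]{GTLW}, $\RR^-(s)=\sum_{\gamma\in\Qp}F_\gamma$,
where $F_\gamma\in\A_\gamma$ is the unique family such that $F_0=1\otimes1$ and
\begin{equation}\label{eq:IE}
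D_hF_\gamma=\sum_{\alpha\in\Phi_+}\alpha(h)\,F_{\gamma-\alpha}\,\Omega_\alpha
\qquad\text{for all }h\in\h,\ \gamma\in\Qp .
\end{equation}
Here $F_\beta=0$ for $\beta\notin\Qp$.

\begin{rem}
This is \cite[(2.6)]{AGW} written in components, with
$D_h=-\mathcal D(h;s)$. The factor $\alpha(h)$ is omitted by a misprint in
equation (2.7) of the arXiv version of \cite{AGW}, but is present in the proof
given there.
\end{rem}

\section{Non-existence of factorizations}\label{sec:nogo}

\subsection{Total order}\label{ssec:order}
As in \cite[\S3.2]{AGW}, let $\prec$ be a total order on $\Phi_+$ for which
some pair of simple roots $\alpha_i,\alpha_j$ has the following properties:
\begin{itemize}
\item $\alpha_i+\alpha_j$ is a root, and $\alpha_i+\ell\alpha_j$ is not a root
for any $\ell\geq2$;
\item $\alpha_i\prec\alpha_i+\alpha_j\prec\alpha_j$.
\end{itemize}
The symbol $\prod^\prec$ denotes a product whose indices increase from left to
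right.

\subsection{Block elements}\label{ssec:block}
Take any elements $F_n^{(\alpha)}\in\A_{n\alpha}$, for $\alpha\in\Phi_+$ and
$n\geq0$, with $F_0^{(\alpha)}=1\otimes1$. The components of the formal product
$\prod^\prec_\alpha\bigl(\sum_nF_n^{(\alpha)}\bigr)$ are
\begin{equation}\label{eq:F}
F_\gamma=\sum_{(k_\alpha)}\ \prod_{\alpha\in\Phi_+}^{\prec}F^{(\alpha)}_{k_\alpha}
\ \in\A_\gamma ,
\end{equation}
where $(k_\alpha)$ runs over the tuples of non-negative integers with
$\sum_\alpha k_\alpha\alpha=\gamma$. In \cite{AGW} the two tensor factors of
$F_n^{(\alpha)}$ are also required to lie in the Borel subalgebras
$Y_\hbar^{\leq}(\g)$ and $Y_\hbar^{\geq}(\g)$. We do not need this restriction.

\subsection{Main theorem}\label{ssec:main}
Say that $\J(s)\in\Yhg^{\otimes2}[\![s^{-1}]\!]$ has \emph{$\Z\alpha$-support}
if $\J(s)=1\otimes1+\sum_{n\geq1}\J_n$ with $\J_n\in\A_{n\alpha}$.

\begin{thm}[Appel--Gautam--Wendlandt]
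Let $\prec$ and $F_n^{(\alpha)}$ be as in \S\ref{ssec:order} and
\S\ref{ssec:block}. Then the family \eqref{eq:F} is not a solution of
\eqref{eq:IE}. In particular, there are no elements $\J^{(\alpha)}(s)$ with
$\Z\alpha$-support such that
\[
\RR^-(s)=\prod_{\alpha\in\Phi_+}^{\prec}\J^{(\alpha)}(s).
\]
\end{thm}

\begin{proof}
The second assertion follows from the first on taking
$F_n^{(\alpha)}=\J_n^{(\alpha)}$. For the first, suppose that \eqref{eq:F}
solves \eqref{eq:IE}. We deduce in \S\ref{ssec:forced} that
\begin{equation}\label{eq:serre}
[\Omega_j,[\Omega_j,\Omega_i]]=0,
\end{equation}
and check in \S\ref{ssec:fails} that this is false.
\end{proof}

\subsection{A factorization forces the Serre relation}\label{ssec:forced}
Put $a=F_1^{(\alpha_i)}$, $b=F_1^{(\alpha_i+\alpha_j)}$ and
$c_n=F_n^{(\alpha_j)}$, with $c_n=0$ for $n<0$. Only the roots
$\alpha_i\prec\alpha_i+\alpha_j\prec\alpha_j$ can occur in a partition of
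$\alpha_i+n\alpha_j$, so
\[
F_{n\alpha_j}=c_n,\qquad F_{\alpha_i+n\alpha_j}=ac_n+bc_{n-1}.
\]
Choose $h$ with $\alpha_i(h)=-1$ and $\alpha_j(h)=1$, and write $D=D_h$. The
root $\alpha_i+\alpha_j$ then drops out of \eqref{eq:IE}, which reads
\begin{align}
Dc_n&=c_{n-1}\Omega_j,\label{eq:c}\\
D(ac_n+bc_{n-1})&=(ac_{n-1}+bc_{n-2})\Omega_j-c_n\Omega_i.\label{eq:ab}
\end{align}
By the Leibniz rule and \eqref{eq:c}, equation \eqref{eq:ab} reduces to
\[
(Da)c_n+(Db)c_{n-1}=-c_n\Omega_i .
\]
The cases $n=0,1,2$ give in turn $Da=-\Omega_i$, $Db=[\Omega_i,c_1]$ and
\begin{equation}\label{eq:key}
[\Omega_i,c_2]=[\Omega_i,c_1]\,c_1 .
\end{equation}
On the other hand, \eqref{eq:lead} and \eqref{eq:c} give, starting from
$c_0=1\otimes 1$,
\begin{equation}\label{eq:exp}
c_n=\frac{\Omega_j^n}{n!}\,s^{-n}+O(s^{-n-1}).
\end{equation}
The coefficient of $s^{-2}$ in \eqref{eq:key} is therefore the identity
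$\frac12[\Omega_i,\Omega_j^2]=[\Omega_i,\Omega_j]\Omega_j$. It says that
$\Omega_j$ commutes with $[\Omega_i,\Omega_j]$, which is \eqref{eq:serre}.

\subsection{The Serre relation fails}\label{ssec:fails}
The vector $y^\pm=[x_j^\pm,x_i^\pm]\in\g$ is nonzero because
$\alpha_i+\alpha_j$ is a root, and commutes with $x_j^\pm$ because
$\alpha_i+2\alpha_j$ is not. Two applications of
\begin{equation}\label{eq:ad}
[x_j^-\otimes x_j^+,u\otimes v]
=[x_j^-,u]\otimes x_j^+v+ux_j^-\otimes[x_j^+,v]
\end{equation}
yield
\begin{align*}
[\Omega_j,\Omega_i]
&=\hbar^2\,\bigl(y^-\otimes x_j^+x_i^++x_i^-x_j^-\otimes y^+\bigr),\\
[\Omega_j,[\Omega_j,\Omega_i]]
&=2\hbar^3\,y^-x_j^-\otimes x_j^+y^+ .
\end{align*}
The last element is nonzero, since $U(\g)$ has no zero divisors. This
contradicts \eqref{eq:serre} and completes the proof of the theorem.\qed

\section{Conclusions}\label{sec:conclusions}

Nothing in this section is needed for Theorem~\ref{ssec:main}. We first extend
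that theorem to all total orders, and then return to the conjecture.

\subsection{Arbitrary total orders}\label{ssec:all}
The hypothesis of \S\ref{ssec:order} leaves out some orders, including one of
the two convex orders in each of the types $\mathsf B_2$ and $\mathsf G_2$.
Leading terms suffice to treat these as well.

\begin{prop}
If $\g$ has a simple ideal of rank at least $2$, then the conclusions of
Theorem~\ref{ssec:main} hold for every total order $\prec$ on $\Phi_+$.
\end{prop}

\begin{proof}
Choose adjacent simple roots, labelled so that $\alpha_i\prec\alpha_j$. Then
$\beta_\ell=\alpha_i+\ell\alpha_j$ is a root exactly for $0\leq\ell\leq m$,
for some $m\geq1$. For these $\ell$ put $X_\ell=\Omega_{\beta_\ell}$ and
$b_\ell=F_1^{(\beta_\ell)}$. Let $c_n=F_n^{(\alpha_j)}$ and
$\theta=\ad(\Omega_j)$. We first note that
\begin{equation}\label{eq:nonzero}
\theta^{k+1}X_{m-k}\neq0\qquad(1\leq k\leq m).
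\end{equation}
Indeed, the two summands in \eqref{eq:ad} define commuting operators, and the
$(k+1)$-st power of each kills $X_{m-k}$. Hence $\theta^{2k}X_{m-k}$ is a
nonzero multiple of
$x^-_{\beta_m}(x_j^-)^k\otimes(x_j^+)^kx^+_{\beta_m}$, and $2k\geq k+1$.

Suppose that \eqref{eq:F} solves \eqref{eq:IE}. Then \eqref{eq:exp} holds as
before. By \eqref{eq:lead} we have $F_\gamma=O(s^{-1})$ for $\gamma\neq0$, and
a second application gives $F_{\beta_\ell}=X_\ell s^{-1}+O(s^{-2})$. The
difference $F_{\beta_\ell}-b_\ell$ is a sum of terms $b_kc_{\ell-k}$ or
$c_{\ell-k}b_k$ with $k<\ell$. By induction on $\ell$ we obtain, for all
$h\in\h$,
\[
b_\ell=X_\ell s^{-1}+O(s^{-2}),\qquad
D_hb_\ell=\beta_\ell(h)X_\ell+O(s^{-1}).
\]
With a central variable $z$, form
\[
C=\sum_{n\geq0}c_nz^n,\qquad
P=\sum_{\beta_\ell\prec\alpha_j}b_\ell z^\ell,\qquad
Q=\sum_{\beta_\ell\succ\alpha_j}b_\ell z^\ell,
\]
so that $\sum_{n\geq0}F_{\alpha_i+n\alpha_j}z^n=PC+CQ$. Equation \eqref{eq:IE}
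gives $D_hC=\alpha_j(h)zC\Omega_j$ and
\[
D_h(PC+CQ)=\alpha_j(h)z(PC+CQ)\Omega_j+C\sum_{\ell=0}^m\beta_\ell(h)X_\ell z^\ell .
\]
By the Leibniz rule,
\[
(D_hP)\,C=C\,W,\qquad\text{where}\quad
W=\sum_{\ell=0}^m\beta_\ell(h)X_\ell z^\ell-D_hQ-\alpha_j(h)z\,\theta(Q).
\]
Each coefficient of $C$ has the same leading term as that of
$\exp(z\Omega_j/s)$, by \eqref{eq:exp}. Thus, if $u=u_0s^{-r}+O(s^{-r-1})$ is
independent of $z$, the coefficient of $z^n$ in $C^{\pm1}uC^{\mp1}$ is
$\frac1{n!}(\pm\theta)^n(u_0)\,s^{-n-r}+O(s^{-n-r-1})$. There are two cases.

\smallskip
\emph{Case 1: $\alpha_j\prec\beta_m$.} Take $\alpha_i(h)=1$ and
$\alpha_j(h)=0$, so that $W$ has degree at most $m$ in $z$. Let $k$ be minimal
with $\beta_{m-k}\prec\alpha_j$; then $1\leq k\leq m$. The coefficient of
$z^{m+1}s^{-k-1}$ in $W=C^{-1}(D_hP)C$ is $(-\theta)^{k+1}X_{m-k}/(k+1)!$. It
must vanish, contradicting \eqref{eq:nonzero}.

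\smallskip
\emph{Case 2: $\beta_m\prec\alpha_j$.} Take $\alpha_j(h)=1$ and
$\beta_m(h)=0$. Set $\varepsilon=1$ if $\alpha_j\prec\beta_{m-1}$, and
$\varepsilon=0$ otherwise. Then $W=\sum_{\ell=0}^mW_\ell z^\ell$ with all
$W_\ell=O(1)$, and
\[
W_m=-\varepsilon\,\theta(X_{m-1})s^{-1}+O(s^{-2}),\qquad
W_{m-1}=(\varepsilon-1)X_{m-1}+O(s^{-1}).
\]
The coefficient of $z^{m+1}s^{-2}$ in $D_hP=CWC^{-1}$ is therefore
$-\frac{1+\varepsilon}{2}\,\theta^2X_{m-1}$. It must vanish because $P$ has
degree at most $m$, again contradicting \eqref{eq:nonzero}.
\end{proof}

\subsection{The Khoroshkin--Tolstoy conjecture}\label{ssec:KT}
The formula conjectured in \cite[(5.43)]{KT} is a product in the Yangian double
over the affine roots $-\alpha+k\delta$, with $\alpha\in\Phi_+$ and $k\geq0$.
Order these first by $\alpha$, according to a convex order on $\Phi_+$, and then
by decreasing $k$. It is explained in \cite[\S4.1]{AGW}, using Wendlandt's
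results \cite[Thms.~8.4 and~9.6]{We}, that the formula would then express
$\RR^-(s)$ as an ordered product of elements with $\Z\alpha$-support. This is
how Theorem~\ref{ssec:main} refutes the conjecture. By
Proposition~\ref{ssec:all}, the convex order may be chosen freely in types
$\mathsf B_2$ and $\mathsf G_2$ too. Like \cite{AGW}, we make no claim about
orders which interleave the affine roots belonging to different $\alpha$.

\end{document}
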